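\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\Zf}{\mathcal{Z}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Yf}{\mathcal{Y}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\title[A maximum principle for wave front sets]{A maximum principle for wave front sets on weakly pseudo-concave $CR$ manifolds}
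\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an abstract $CR$ manifold has no definite scalar Levi form if and only if the singularities of its tangential Cauchy-Riemann system obey a maximum principle. We deduce criteria for hypo-ellipticity which contain the commutator criterion of Nacinovich and Porten, and are necessary and sufficient for several classes of manifolds. We also disprove a conjecture of Altomani, Hill, Nacinovich and Porten.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A $CR$ manifold has property $(H)$ when all its germs of $CR$ distributions are smooth. On locally embeddable manifolds this is equivalent to the holomorphic extension of $CR$ functions to full neighbourhoods \cite{NP15}. For abstract manifolds, $(H)$ holds when all scalar Levi forms are indefinite \cite{HN96}, and semidefinite forms were admitted in \cite{HN00,AHNP}. The most general result in this line is Theorem~3.3 of Nacinovich and Porten \cite{NP}. It starts from the \emph{smooth} semi-positive tensors annihilated by \emph{all} scalar Levi forms, builds from them a distribution $\Yf$ by taking commutators, and gives $(H)$ where $\Yf$ spans the tangent space.

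The weighted estimates of \cite{KZ} also rest on a smooth choice of directions, while the criteria for maximal hypo-ellipticity \cite{AMY,Mo} use models of finite order. On embedded manifolds one has, in addition, the sector property \cite{BT}, the propagation theorems of \cite{Tr}, and the extension across small exceptional sets obtained in \cite{NP24}. It is suggested in \cite{AHNP2,NP24} that $(H)$ should come down to weak pseudo-concavity, that is, the absence of definite scalar Levi forms, together with some non-integrability.

In this paper we determine what weak pseudo-concavity gives by itself. It holds if and only if the wave front set of every solution of the tangential Cauchy-Riemann equations with smooth right hand side satisfies a maximum principle (Theorem~\ref{thm:iff}). The concave directions may depend on the covector, and need not even be continuous. Neither embeddability nor a rank or commutator condition is assumed. The key point is to maximize a weighted FBI transform over a whole family of wave packets. At the maximum, a formal embedding is enough to deform the packet holomorphically, and the Levi form is then needed at a single covector. The FBI technique is that of \cite{Sj,BCT}, used on abstract manifolds in \cite{BX}. The idea of a maximum principle for the order of microlocal regularity goes back to \cite{DH}.

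The paper is organized as follows. In \S\ref{s1} we define pseudo-concave subsets of the characteristic bundle, and in \S\ref{s2} we prove the main result, Theorem~\ref{thm:main}.

In \S\ref{s3} we treat smooth tensors for arbitrary systems of complex vector fields. The resulting Theorem~\ref{thm:orbit} contains \cite[Theorem~3.3]{NP} in its full generality.

In \S\ref{s4} we obtain necessary and sufficient conditions. In $CR$ dimension two and finite type, hypo-ellipticity is equivalent to weak pseudo-concavity, and there is a version for real analytic manifolds of any dimension (Theorem~\ref{thm:type}). We characterize $(H)$ on embeddable manifolds whose semidefinite Levi forms have nullity at most one (Theorem~\ref{thm:one}). We also show that hypo-ellipticity holds whenever the semidefinite codirections have zero area (Theorem~\ref{thm:area}).

The examples of \S\ref{s5} show that the finite type statement fails in $CR$ dimension three, and disprove the conjecture of \cite{AHNP} that its commutator condition is generically necessary for subellipticity. We do not characterize $(H)$ on all $CR$ manifolds: Example~\ref{ex:parity} shows that both behaviours occur in the case left open. Our criteria give smoothness, and we do not claim subelliptic estimates for them.

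\section{Pseudo-concave sets: preliminaries and notation}\label{s1}
A \emph{$\Zf$-manifold} is a smooth manifold $M$ with a sheaf $\Zf$ of $\Ci$-modules of complex vector fields. We set $\Hf=\{\re Z\mid Z\in\Zf\}$, write $\pi:T^*M\to M$ for the projection, and let $\Sigma$ be the set of nonzero real covectors annihilating $\Zf$. The scalar Levi form at $\xi\in\Sigma$ is
\[
\Lf_\xi(Z,\bar W)=-i\,\xi([Z,\bar W]),\qquad Z,W\in\Zf .
\]
Its kernel is denoted by $N_\xi$, and $\Sigma^+=\{\xi\in\Sigma\mid\Lf_\xi\geq0\}$. For a semi-positive tensor $\tau=\sum Z_j\otimes\bar Z_j$ we put $\Lf_\xi(\tau)=\sum\Lf_\xi(Z_j,\bar Z_j)$.

\begin{defn}
We call $M$ \emph{weakly pseudo-concave} if no $\Lf_\xi$ is definite. A distribution $u$ on an open subset of $M$ is \emph{$CR$ modulo $\Ci$} if $Zu$ is smooth for all $Z\in\Zf$. We call $M$ \emph{hypo-elliptic} if every such $u$ is smooth.
\end{defn}

Hypo-ellipticity implies $(H)$. If $u$ is $CR$ modulo $\Ci$, then $\WF(u)\subset\Sigma$.

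For a complex vector field $Z$ let $\sigma_Z(\xi)=\xi(Z)$, and let $\tilde Z$ be the Hamiltonian field of $\sigma_Z$. It lifts $Z$ to $T^*M$, and $\tilde Z\sigma_W=\sigma_{[Z,W]}$.

For the rest of this section $M$ is a \emph{$CR$ manifold} of type $(n,k)$, with $n,k\geq1$. Thus $\Zf$ consists of the sections of a bundle $T^{0,1}M$ of rank $n$ which meets its conjugate trivially, $[\Zf,\Zf]\subset\Zf$, and $\dim M=2n+k$. Let $L_1,\dots,L_n$ be a local frame of $\Zf$. For $\xi\in\Sigma$ and $Z\in\Zf$, the vector $\tilde Z_\xi$ depends only on $Z_{\pi(\xi)}$. It is tangent to $\Sigma$ exactly when $Z_{\pi(\xi)}\in N_\xi$.

Let $g$ be a smooth complex function near $\xi\in\Sigma$ in $T^*M$, with
\begin{equation}\label{eq:crit}
\tilde L_jg(\xi)=0,\qquad 1\leq j\leq n.
\end{equation}
For $Z\in N_\xi$ take any $V=\sum f_j\tilde L_j$, with smooth coefficients, such that $V_\xi=\tilde Z_\xi$, and set
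\[
\Hess g(Z)=\re\,\bar VVg(\xi).
\]
By \eqref{eq:crit} this Hermitian form on $N_\xi$ does not depend on $V$. A change of frame modifies $V$ by terms containing a factor $\sigma_{L_j}$. Since $\sigma_{L_j}$ and $\bar V\sigma_{L_j}$ vanish at $\xi$, the form does not depend on the frame either.

\begin{defn}
Let $F$ be a locally closed subset of $\Sigma$. A \emph{test function for $F$ at $\xi\in F$} is a function $g$ satisfying \eqref{eq:crit} such that $\re g|_F$ has a local maximum at $\xi$. We call $F$ \emph{pseudo-concave} if, for every $\xi\in F$ and every test function $g$ at $\xi$, there is a nonzero $Z\in N_\xi$ with $\Hess g(Z)\leq0$.
\end{defn}

This is an intrinsic version of the local maximum sets of \cite{Sl}. The real and imaginary parts of the $\tilde L_j$ are independent, so every real $\phi$ is the real part of some $g$ satisfying \eqref{eq:crit}. For real $\rho,\beta$ with $\rho(\xi)=0$ we have, at $\xi$,
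\begin{equation}\label{eq:rules}
\Hess(\rho^2)(Z)=2|V\rho|^2,\qquad \re(i\bar VV\beta)=-\tfrac i2[V,\bar V]\beta .
\end{equation}

We shall use Bony's theorem \cite[Theorem~8.5.11]{Ho}. A closed set $F$ is invariant under the flow of a smooth real vector field $X$, provided $X\phi(\xi)=0$ whenever $\phi$ is smooth and $\phi|_F$ has a local maximum at $\xi$.

\section{The maximum principle for the wave front set}\label{s2}
In this section $M$ is a $CR$ manifold. Traces are taken in a fixed Hermitian metric.

\begin{thm}\label{thm:main}
Let $u$ be $CR$ modulo $\Ci$. Then $\WF(u)\subset\Sigma^+$. Let $g$ be a test function for $\WF(u)$ at $\xi_0$. For each $\xi\in\Sigma$ near $\xi_0$ let $\tau_\xi$ be a semi-positive tensor at $\pi(\xi)$, of trace one, with
\[
\Lf_\xi(\tau_\xi)\leq0 .
\]
Then, along some sequence $\xi\to\xi_0$, the $\tau_\xi$ converge to a tensor $\sum Z_j\otimes\bar Z_j$ with $Z_j\in N_{\xi_0}$ and $\sum\Hess g(Z_j)\leq0$.
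\end{thm}

No regularity of $\xi\mapsto\tau_\xi$ is assumed. Before the proof we draw two consequences.

\begin{thm}\label{thm:iff}
The following are equivalent:
\begin{enumerate}
\item[$(i)$] $M$ is weakly pseudo-concave;
\item[$(ii)$] $\WF(u)$ is pseudo-concave for every $u$ which is $CR$ modulo $\Ci$.
\end{enumerate}
If they hold and $\Sigma^+$ has no nonempty pseudo-concave subset, then $M$ is hypo-elliptic. If they fail, then $M$ is not hypo-elliptic and, when it is locally embeddable, does not have property $(H)$.
\end{thm}

\begin{proof}
Under $(i)$ we apply Theorem~\ref{thm:main} with $\tau_\xi=Z\otimes\bar Z$, for any unit vector $Z$ with $\Lf_\xi(Z,\bar Z)\leq0$.

Conversely, let $\Lf_\xi>0$ and $p=\pi(\xi)$. The following construction is classical. By formal integrability and Borel's lemma there are functions $z_1,\dots,z_{n+k}$ vanishing at $p$, with independent differentials and with all $L_jz_l$ flat at $p$. In the embeddable case we take them $CR$. We may assume that $dz=(dz',dz'')$ identifies $T_pM$ with $\C^n\times\R^k$.

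Let $\theta$ be the linear combination of the $z_l$ with $d\theta(p)=\xi$. Then $Z\bar Z\im\theta(p)=\frac12\Lf_\xi(Z,\bar Z)$. Adding to $\theta$ a quadratic form in $z'$, we make the Hessian of $\im\theta$ Hermitian on $\C^n$. Adding $iCz''\cdot z''$ with $C$ large, we make it positive definite on $T_pM$. Then $u=(\theta+i0)^{-1}$ has $\WF(u)=\R_+\xi$, and $L_ju=-\theta^{-2}L_j\theta$ is smooth. Since $N_\xi=0$, this ray is not pseudo-concave.
\end{proof}

\begin{cor}\label{cor:flow}
Let $Z_1(\xi),\dots,Z_r(\xi)\in T^{0,1}_{\pi(\xi)}M$ depend smoothly on $\xi$ in an open subset of $\Sigma$, with $\sum\Lf_\xi(Z_j,\bar Z_j)\leq0$. Extend their lifts to smooth combinations $V_j$ of the $\tilde L_l$. If $u$ is $CR$ modulo $\Ci$, then $\WF(u)$ is invariant there under the flows of $\re V_j$ and $\im V_j$.
\end{cor}

\begin{proof}
Let $\phi|_{\WF(u)}$ have the local maximum $0$ at $\xi_0$, and let $g$ be a test function with $\re g=\phi$. Then $g+C\phi^2$ is a test function for every $C>0$. Theorem~\ref{thm:main} and \eqref{eq:rules} give $V_j\phi(\xi_0)=0$; this is trivial if all $Z_j(\xi_0)$ vanish. Bony's theorem applies.
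\end{proof}

\subsection*{Wave packets}
Fix $\xi_0\in\WF(u)$ and put $\nu=n+k$. There are coordinates $(x,t)\in\R^\nu\times\R^n$, centred at $\pi(\xi_0)$, in which $\Zf$ has a frame
\[
L_j=\partial_{t_j}+{\sum}_l a_{jl}(x,t)\,\partial_{x_l},\qquad a_{jl}(0)=-i\delta_{jl}.
\]
These fields commute. Let $\iota$ send the covector $\omega\cdot dx+\omega'\cdot dt$ at $(x,t)$ to $q=(x,t,\omega)$. It embeds $\Sigma$ as a closed submanifold of $\{\omega\neq0\}$. Put $q_0=\iota(\xi_0)$.

We multiply $u$ by a cut-off function of $x$, supported in $|x|<r$ and equal to one for $|x|\leq r/2$. As $\WF(u)$ does not meet $\{\omega=0\}$, the map $t\mapsto u_t=u(\cdot,t)$ is, for small $t$, of class $\mathcal C^1$ with values in a Sobolev space of negative order.

Let $K=2\nu+44$. Let $\mathcal P$ be the closed unit ball, for a Euclidean norm, in the space of pairs $c=(c_1,c_2)$ of complex polynomials on $\R^\nu$ of degree at most $K$, with $c_1=O(|y|^2)$ and $c_2=O(|y|)$. For $c\in\mathcal P$ and $\lambda\geq3$ set
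\begin{align*}
\psi_{\omega,c}(y)&=-\omega\cdot y+iR\,y\cdot y+c_1(y),\\
U_\lambda(q,c)&=\big\langle u_t,\ e^{i\lambda\psi_{\omega,c}(\cdot-x)}(1+c_2(\cdot-x))\big\rangle .
\end{align*}
We take $R$ large and $r$ small, so that $\im\psi_{\omega,c}\geq|y|^2$ for $|y|\leq4r$. The point $q$ will stay in a small closed ball $B$ centred at $q_0$, on which $|x|<r/4$. A further condition on $R$ and $B$ follows \eqref{eq:formal}.

Let $\ord(q)\in[-\infty,\infty)$ be the infimum of the numbers $a$ such that $U_\lambda(\cdot,0)=O(\lambda^a)$ uniformly on some neighbourhood of $q$. This function is upper semicontinuous.

\begin{lem}\label{lem:packet}
$(i)$ Near $B$, the set $\iota(\WF(u))$ is the closure of $\{\ord>-\infty\}$.

$(ii)$ Let $\beta$ be continuous, with $\ord<\beta$ on a compact set $B_1\subset B$. Let $v=e^{i\lambda\psi_{\omega,c}(\cdot-x)}b$, with $b$ in a bounded subset of $\Ci_0(\{|y|<2r\})$. Then, uniformly for $q=(x,t,\omega)\in B_1$ and $c\in\mathcal P$,
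\[
|\langle u_t,v\rangle|\leq C\lambda^{\beta(q)+3\nu/2}\|v\|_{L^1}+O(\lambda^{-\infty}).
\]
In particular $|U_\lambda(q,c)|\leq C\lambda^{\beta(q)+\nu}$.
\end{lem}

\begin{proof}
$(i)$ Let $q\notin\iota(\WF(u))$. Covectors with $\omega=0$ are not in $\WF(u)$ either. Hence, for a cut-off $\chi$ with small support about $(x,t)$, the Fourier transform of $\chi u$ decays rapidly on $\Gamma\times\R^n$, where $\Gamma$ is a conic neighbourhood of $\omega$. So the Fourier transform of $(\chi u)_t$ decays rapidly on $\Gamma$, uniformly in $t$. Conversely, integration in $t$ shows that this last property implies $q\notin\iota(\WF(u))$. By the Gaussian characterization of the wave front set \cite[Theorem~3.22]{Fo}, with $t$ as a parameter, it is equivalent to $\ord\equiv-\infty$ near $q$.

$(ii)$ With $G_{x',\omega'}=e^{i\lambda\psi_{\omega',0}(\cdot-x')}$, the Fourier inversion formula gives
\[
\langle u_t,v\rangle=C_0\lambda^{3\nu/2}\iint U_\lambda(x',t,\omega',0)\,(v\,|\,G_{x',\omega'})_{L^2}\,dx'd\omega'.
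\]
The scalar product is bounded by $\|v\|_{L^1}$. By non-stationary phase, it decays rapidly in $\lambda,x',\omega'$ outside any fixed neighbourhood of $(x,\omega)$. The factor $U_\lambda$ grows at most polynomially. Finally, $B_1$ is covered by finitely many open sets on each of which $U_\lambda(\cdot,0)=O(\lambda^a)$ for a constant $a<\beta$.
\end{proof}

\subsection*{The point of maximum}
Let $\phi$ be a smooth real function near $B$, with $\phi(q_0)=0$ and $\phi<0$ at all other points of $B\cap\iota(\WF(u))$. For $\kappa\geq1$ set
\[
s={\max}_B(\ord+\kappa\phi),\qquad
\Phi_\lambda(q,c)=\lambda^{\kappa\phi(q)-(4\nu+12)|c|^2}\,|U_\lambda(q,c)| .
\]

\begin{lem}\label{lem:max}
Let $B'$ be an open neighbourhood of $q_0$, relatively compact in the interior of $B$, and let $\kappa$ be large. There are arbitrarily large $\lambda$ for which the maximum of $\Phi_\lambda$ on $B\times\mathcal P$ is attained at a point $(q^*,c^*)$ with $q^*\in B'$, $|c^*|\leq\frac12$ and
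\begin{equation}\label{eq:lower}
|U_\lambda(q^*,c^*)|\geq\lambda^{s-1-\kappa\phi(q^*)} .
\end{equation}
\end{lem}

\begin{proof}
Points of finite order accumulate at $q_0$, so $\liminf_{\kappa\to\infty}s/\kappa\geq0$. On $B\setminus B'$ we have $\ord+\kappa\phi\leq C-\delta\kappa$ for some $\delta>0$. Thus $\ord+\kappa\phi<s-\nu-2$ there when $\kappa$ is large. By Lemma~\ref{lem:packet}, $\Phi_\lambda\leq C\lambda^{s-2}$ if $q\notin B'$. Taking $\beta=s+1-\kappa\phi$, we get the same bound if $|c|\geq\frac12$. On the other hand $s$ is attained in $B'$, so the definition of $\ord$ gives arbitrarily large $\lambda$ with $\max\Phi_\lambda(\cdot,0)\geq\lambda^{s-1}$.
\end{proof}

\subsection*{Holomorphic deformation of a packet}
Let $(q^*,c^*)\in B\times\mathcal P$, with $q^*=(x^*,t^*,\omega^*)$, and put $\psi^*=\psi_{\omega^*,c^*}$. The $L_j$ commute, and so do their transposes ${}^tL_j$. Solving the Cauchy problems formally, we find $z=(z_1,\dots,z_\nu)$ and $\alpha$, polynomial of degree $K$ in $t-t^*$, such that
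\begin{equation}\label{eq:formal}
\begin{aligned}
z(y,t^*)&=y-x^*, & L_jz&=O(|t-t^*|^K),\\
\alpha(y,t^*)&=1+c_2^*(y-x^*), & {}^tL_j\alpha&=O(|t-t^*|^K).
\end{aligned}
\end{equation}
For $w\in\C^\nu$ set $\theta_w=\psi^*(z)+w\cdot z$.

When $q^*=q_0$ we have $d\theta_0(0)=-\xi_0$. Hence $\im\theta_0$ has a critical point at $0$, and its Hessian is $2R(|dy|^2-|dt|^2)$ plus a form bounded independently of $R$. We fix $R$ so that this Hessian is positive definite on $dt=0$ and negative definite on $dy=0$, and then take $B$ small.

By the implicit function theorem, the following objects are defined for $(w,t)$ in a fixed neighbourhood of $(0,t^*)$, and depend smoothly on $(q^*,c^*)$. The function $\im\theta_w(\cdot,t)$ has a nondegenerate local minimum $m(w,t)$ at a point $x(w,t)$, with $x(0,t^*)=x^*$. The function $m(w,\cdot)$ is uniformly strictly concave, and has its maximum at a point $t(w)$. Put
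\[
p(w)=\big(x(w,t(w)),t(w)\big),\quad \Psi(w)=\im\theta_w(p(w)),\quad\gamma(w)=-d\theta_w(p(w)).
\]
Since $p(w)$ is a critical point of $\im\theta_w$, the covector $\gamma(w)$ is real, and
\begin{equation}\label{eq:grad}
\partial_w\Psi=z(p(w))/2i .
\end{equation}
We write $\partial\bar\partial f(\eta)=\sum f_{w_j\bar w_l}\eta_j\bar\eta_l$ and $A(w)=\partial\bar\partial\Psi(w)$.

\begin{lem}\label{lem:hess}
Let $(q^*,c^*)$ be as in Lemma~\ref{lem:max}, with $\lambda$ large in terms of $\kappa$, and put $\ep=\kappa\lambda^{-1}\log\lambda$. Then $|t(0)-t^*|\leq C\ep$ and, at $w=0$,
\[
\partial\bar\partial(\Psi+\ep\,\phi\circ\iota\circ\gamma)(\eta)\leq C(\ep/\kappa+\ep^2)|\eta|^2,
\]
with $C$ independent of $\kappa$, $\lambda$ and $B'$.
\end{lem}

\begin{proof}
Let $|w|,|t-t^*|\leq\lambda^{-2}$ and $U^*=U_\lambda(q^*,c^*)$. Constants in front of pure powers of $\lambda$ may depend on $\kappa$.

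Call $v=e^{i\lambda\psi^*(y-x^*)}b$ \emph{negligible} if $b$ is bounded in $\Ci$ and $|b|\leq C(\lambda^{-K}+|y-x^*|^K)$. Lemma~\ref{lem:packet}, with $\beta=s+1-\kappa\phi$, and \eqref{eq:lower} give for such $v$
\[
|\langle u_t,v\rangle|\leq C\lambda^{2+\nu-K/2}|U^*|=C\lambda^{-20}|U^*|.
\]
Note that $\theta_w(y,t)-\psi^*(y-x^*)=O(\lambda^{-2})$, with all its $y$-derivatives.

The function $I(w,t)=\langle u_t,e^{i\lambda\theta_w}\alpha\rangle$ is holomorphic in $w$, and $I(0,t^*)=U^*$. We have
\[
\partial_{t_j}I=\big\langle(L_ju)_t,e^{i\lambda\theta_w}\alpha\big\rangle+\big\langle u_t,e^{i\lambda\theta_w}(i\lambda\alpha L_j\theta_w-{}^tL_j\alpha)\big\rangle .
\]
The first term is $O(\lambda^{-\infty})$, because $L_ju$ is smooth near $x^*$ and $\omega^*\neq0$. The function paired with $u_t$ in the second is negligible, by \eqref{eq:formal}. Hence
\[
I(w,t)=I(w,t^*)+O(\lambda^{-20})|U^*|.
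\]

Put $x=x(w,t)$, $\omega=-\partial_y\theta_w(x,t)\in\R^\nu$ and $q(w,t)=(x,t,\omega)$. Define $c=c(w,t)$ by requiring that $\psi_{\omega,c}$ and $1+c_2$ be the Taylor polynomials of degree $K$ of
\[
\theta_w(x+\cdot,t)-\theta_w(x,t)\qquad\text{and}\qquad\alpha(x+\cdot,t)/\alpha(x,t).
\]
The map $(w,t)\mapsto(q,c)$ has uniformly bounded derivatives and sends $(0,t^*)$ to $(q^*,c^*)$. So its values lie in $B\times\mathcal P$. The packet defining $U_\lambda(q,c)$ has the same $K$-jet at $x$ as $e^{i\lambda(\theta_w-\theta_w(x,t))}\alpha/\alpha(x,t)$, and therefore their difference is negligible. Thus
\[
|U_\lambda(q,c)|=|I(w,t^*)|\,e^{\lambda m(w,t)}|\alpha(x,t)|^{-1}+O(\lambda^{-20})|U^*| .
\]
Set
\[
W(w,t)=\ep\phi(q)-(\ep/\kappa)(4\nu+12)|c|^2-\lambda^{-1}\log|\alpha(x,t)|.
\]
On a fixed neighbourhood of $(0,t^*)$, both $W/\ep$ and $(W-\ep\phi(q))\kappa/\ep$ are bounded in $\Ci$, uniformly in $\kappa$ and $\lambda$. The maximality of $\Phi_\lambda(q^*,c^*)$ now reads
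\begin{equation}\label{eq:max}
|I(w,t^*)|\,e^{\lambda(m+W)(w,t)}\leq(1+C\lambda^{-20})\,|I(0,t^*)|\,e^{\lambda(m+W)(0,t^*)} .
\end{equation}
Taking $w=0$ and $|t-t^*|=\lambda^{-10}$, we get $|\partial_t(m+W)(0,t^*)|\leq\lambda^{-9}$. By concavity this gives $|t(0)-t^*|\leq C\ep$. It also shows that, for $|w|\leq\lambda^{-3}$, the value $\Psi_1(w)=\max_t(m+W)(w,t)$ is attained within $\lambda^{-2}$ of $t^*$. So
\[
|I(w,t^*)|\,e^{\lambda\Psi_1(w)}\leq(1+C\lambda^{-20})\,|I(0,t^*)|\,e^{\lambda\Psi_1(0)},\qquad|w|\leq\lambda^{-3}.
\]
For a unit vector $\eta$ and $\zeta\in\C$ write
\[
\Psi_1(\zeta\eta)=\Psi_1(0)+\re P(\zeta)+|\zeta|^2\,\partial\bar\partial\Psi_1(0)(\eta)+O(|\zeta|^3),
\]
where $P$ is a holomorphic polynomial with $P(0)=0$. The maximum modulus principle for $I(\zeta\eta,t^*)e^{\lambda P(\zeta)}$ on the disc $|\zeta|\leq\lambda^{-3}$ yields $\partial\bar\partial\Psi_1(0)(\eta)\leq C\lambda^{-3}$.

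Finally, $\max_t(m+\delta W/\ep)$ is smooth in $(w,\delta)$, with uniform bounds. Expanding it in $\delta$ gives
\[
\Psi_1=\Psi+W(w,t(w))+O(\ep^2)\qquad\text{in }\mathcal C^2.
\]
Since $q(w,t(w))=\iota(\gamma(w))$, the lemma follows.
\end{proof}

We next compare $A$ with the Levi form. Let $E_l,L'_j$ be the frame dual to $dz_l,dt_j$. These fields commute, and $L_j'-L_j=O(|t-t^*|^K)$. The $L'_j$ span a $CR$ structure $T'$ for which every $\theta_w$ is $CR$. Hence $\gamma(w)$ is characteristic for $T'$. Let $\Lf'$ denote the Levi form of $T'$.

\begin{lem}\label{lem:levi}
There is an antilinear map $Z\mapsto\eta(Z)$ from $T'_{p(w)}$ to $\C^\nu$, depending continuously on $(w,q^*,c^*)$, such that
\[
A(w)(\eta(Z))\geq-\tfrac12\Lf'_{\gamma(w)}(Z,\bar Z).
\]
If $Z\in\ker\Lf'_{\gamma(w)}$, then $d\gamma(\overline{\eta(Z)}\cdot\partial_{\bar w})$ is the lift $\tilde Z$ of $Z$ for the structure $T'$.
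\end{lem}

\begin{proof}
Let $Q$ be the Hessian of $\im\theta_w$ at $p(w)$, extended $\C$-bilinearly. Orthogonality will refer to the Hermitian form $Q(Y,\bar Y')$. For $Z\in T'$ we have
\[
Q(Z,\bar Z)=\tfrac1{2i}[Z,\bar Z]\theta_w=-\tfrac12\Lf'_{\gamma(w)}(Z,\bar Z).
\]
For $\eta\in\C^\nu$ put $Y=dp(\bar\eta\cdot\partial_{\bar w})$. Differentiating $d\im\theta_w(p(w))=0$ gives $Q(Y,\cdot)=\bar\eta\cdot d\bar z/2i$. So $\eta\mapsto Y$ is an antilinear bijection onto $T'^\perp$, and by \eqref{eq:grad}
\[
A(w)(\eta)=\eta\cdot dz(Y)/2i=-Q(Y,\bar Y).
\]

Let $V_+$ be the complex span of the $\partial_{x_l}$, and $V_-=V_+^\perp$. We use the norms given by $Q$ on $V_+$ and by $-Q$ on $V_-$. The space $T'$ is the graph of a linear map $J:V_-\to V_+$. To $Z=Jv+v$ we associate $Y=Jv+J^*Jv$. Then $Y\in T'^\perp$, and
\[
Q(Y,\bar Y)+Q(Z,\bar Z)=-|J^*Jv-v|^2\leq0 .
\]
The vector $\eta(Z)$ corresponding to $Y$ satisfies the stated inequality.

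Suppose that $Z\in\ker\Lf'_{\gamma(w)}$. Then $Z\in T'^\perp$, so $J^*Jv=v$ and $Y=Z$. Consider on $T^*M$ the functions
\begin{equation}\label{eq:f}
f_l=-\sigma_{E_l}-(\partial_l\psi^*)(z),\qquad\text{which satisfy}\quad f\circ\gamma(w)=w,\quad\tilde L'_jf=0 .
\end{equation}
Thus $\gamma$ is an immersion into the characteristic bundle of $T'$. That bundle has dimension $2\nu$, so $\gamma$ is a local diffeomorphism onto it. As $\tilde Z$ is tangent to it, $\tilde Z=d\gamma(V)$ for some $V$. By \eqref{eq:f}, $Vw=\tilde Zf=0$, so $V$ has type $(0,1)$. Since $dp(V)=Z=Y$, we conclude that $V=\overline{\eta(Z)}\cdot\partial_{\bar w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be a test function at $\xi_0\in\WF(u)$; note that $g=0$ is always one. Subtracting $g(\xi_0)+|\xi-\xi_0|^4$, we may assume that $g(\xi_0)=0$ and that the maximum is strict. Choose $\phi$ with $\phi\circ\iota=\re g$ on $\Sigma$.

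We apply Lemmas~\ref{lem:max} and~\ref{lem:hess} along a sequence in which $B'$ shrinks to $q_0$, $\kappa\to\infty$, and $\lambda$ is so large that $\ep\to0$. We may assume that $c^*\to c_\infty$. Then $\Psi,\gamma,\dots$ converge smoothly to the objects $\Psi_\infty,\gamma_\infty,\dots$ attached to $(q_0,c_\infty)$, and $\gamma_\infty(0)=\xi_0$. Lemma~\ref{lem:hess} gives $A_\infty(0)\leq0$. By Lemma~\ref{lem:levi}, $\Lf_{\xi_0}\geq0$. This proves that $\WF(u)\subset\Sigma^+$.

Take the functions $z,f,\sigma_{L'},t$ attached to $(q_0,c_\infty)$. Their differentials form a basis of the complexified cotangent space of $T^*M$ at $\xi_0$. The $\tilde L_j'$ annihilate $z,f,\sigma_{L'}$, which vanish at $\xi_0$. Hence \eqref{eq:crit} gives constant vectors $\mathbf a,\mathbf b,\mathbf c$ with
\[
g=\mathbf a\cdot z+\mathbf b\cdot f+\mathbf c\cdot\sigma_{L'}+g_2,\qquad dg_2(\xi_0)=0,
\]
and $\Hess g(Z)$ is the value of the second differential of $\re g_2$ on $\tilde Z$ and its conjugate. By \eqref{eq:grad} and \eqref{eq:f},
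\[
\re g\circ\gamma_\infty=\partial_{\mathbf v}\Psi_\infty+\re(\mathbf b\cdot w)+\re g_2\circ\gamma_\infty,
\]
where $\partial_{\mathbf v}$ is the real derivative in the direction $\mathbf v=i\mathbf a$. Moreover $\gamma_\infty(w)$ is within $O(|w|^K)$ of $\Sigma$. Put
\[
\mathcal E=\partial\bar\partial(\phi\circ\iota\circ\gamma-\partial_{\mathbf v}\Psi)(0).
\]
The last statement of Lemma~\ref{lem:levi} now gives
\begin{equation}\label{eq:E}
\mathcal E_\infty(\eta_\infty(Z))=\Hess g(Z),\qquad Z\in N_{\xi_0}.
\end{equation}

By Taylor's formula, the inequality of Lemma~\ref{lem:hess} can be written as
\begin{equation}\label{eq:shift}
A(\ep\mathbf v)(\eta)+\ep\,\mathcal E(\eta)\leq o(\ep)|\eta|^2 .
\end{equation}
At $w=\ep\mathbf v$ we have $t(w)-t^*=O(\ep)$. So there is $\xi\in\Sigma$ over $p(w)$ with $\xi-\gamma(w)=O(\ep^2)$, and the matrices of $\Lf_\xi$ and $\Lf'_{\gamma(w)}$ in the frames $L_j$ and $L_j'$ differ by $O(\ep^2)$. Along our sequence $\xi\to\xi_0$.

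Write $\tau_\xi=\sum_{j=1}^nZ_j(\xi)\otimes\bar Z_j(\xi)$, and pass to a subsequence for which $Z_j(\xi)\to Z_j$. Let $\eta_j$ be given by Lemma~\ref{lem:levi} for the vector of $T'_{p(w)}$ with the same components as $Z_j(\xi)$. Then
\[
{\sum}_jA(\ep\mathbf v)(\eta_j)\geq-\tfrac12\Lf_\xi(\tau_\xi)-C\ep^2\geq-C\ep^2 ,
\]
and \eqref{eq:shift} gives $\sum\mathcal E(\eta_j)\leq o(1)$. In the limit, $\sum\Lf_{\xi_0}(Z_j,\bar Z_j)\leq0$. As $\Lf_{\xi_0}\geq0$, every $Z_j$ lies in $N_{\xi_0}$, and \eqref{eq:E} yields $\sum\Hess g(Z_j)\leq0$.
\end{proof}

\section{Smooth tensors and propagation along orbits}\label{s3}
In this section $M$ is an arbitrary $\Zf$-manifold. A smooth semi-positive tensor in the kernel of the Levi form, in the sense of \cite{NP}, gives a relation
\begin{equation}\label{eq:rel}
{\sum}_{j=1}^r[Z_j,\bar Z_j]=\bar Z_0-Z_0,\qquad Z_0,\dots,Z_r\in\Zf .
\end{equation}
Let $X_0=\re Z_0$, and let $X_1,\dots,X_{2r}$ be the real and imaginary parts of $Z_1,\dots,Z_r$. Let $\Theta$ be the set of the fields $Z_j$, $j\geq1$, occurring in such relations. The distribution $\Yf$ of \cite{NP} is the smallest module containing $\Hf$ and stable under commutators with all the $X_j$, $j\geq0$, so obtained. We write $\Yf^\perp\subset T^*M$ for its annihilator.

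\begin{thm}\label{thm:orbit}
Let $u$ be $CR$ modulo $\Ci$. Then $\WF(u)$ is contained in $\Sigma^+\cap\Yf^\perp$, and is invariant under the lifted flows of $\re Z$ and $\im Z$, for $Z\in\Theta$. Hence $u$ is smooth near $p$ if every covector of $\Sigma^+\cap\Yf^\perp$ over $p$ can be moved out of that set by a composition of these flows, within the domain of $u$.
\end{thm}

Theorem~3.3 of \cite{NP} is the case in which $\Yf^\perp$ is zero at $p$. For $CR$ manifolds the next lemma follows from Theorem~\ref{thm:main}. In general we prove it by a microlocal form of the Carleman estimates of \cite{HN00} and \cite[\S8]{NP}.

\begin{lem}\label{lem:carl}
Given \eqref{eq:rel}, let $\tilde P=\sum_{j\geq1}\tilde X_j^2-\tilde X_0$. If $\phi$ is smooth and real, and $\phi|_{\WF(u)}$ has a local maximum at $\xi_0$, then $\tilde P\phi(\xi_0)\leq0$.
\end{lem}

\begin{proof}
Suppose that $\tilde P\phi(\xi_0)>0$. We may work in a chart, with $u$ and $\phi$ compactly supported, $\phi(\xi_0)=0$, and a strict maximum. Choose a cut-off $\chi$, equal to one near $\xi_0$, and $\delta>0$ such that $\tilde P\phi>\delta$ on $\supp\chi$ and $\phi<-2\delta$ on $\WF(u)\cap\supp d\chi$.

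Let $\Op$ be the semiclassical Weyl quantization with parameter $h$ (see \cite{Zw}). Put $\mu=\kappa\log(1/h)$, $E=\Op(e^{\mu\phi})$ and $v=E\Op(\chi)u$. Each derivative of $e^{\pm\mu\phi}$ costs only a factor $\mu$, so the symbolic calculus applies. It gives a parametrix $E'$ of $E$, with symbol $e^{-\mu\phi}(1+o(1))$, and
\[
EZ_jE'=B_j+o(1)\quad\text{in operator norm},\qquad B_j=Z_j-\mu\Op(\tilde Z_j\phi).
\]
Modulo $O(h^\infty)$, the function $Z_j\Op(\chi)u$ equals $[Z_j,\Op(\chi)]u$, and is microlocalized in $\{\phi<-2\delta\}$. Hence, with $N$ independent of $\kappa$,
\[
\|B_jv\|\leq\|v\|+Ch^{2\delta\kappa-N},\qquad0\leq j\leq r.
\]
By \eqref{eq:rel},
\[
{\sum}_{j\geq1}[B_j^*,B_j]=\bar Z_0-Z_0+2\mu\Op\Big({\sum}_{j\geq1}\tilde X_j^2\phi\Big)+O(1).
\]
Also $\re((\bar Z_0-Z_0)v|v)=-2\re(Z_0v|v)+O(\|v\|^2)$. Therefore
\[
{\sum}_{j\geq1}\|B_jv\|^2\geq2\mu\,(\Op(\tilde P\phi)v|v)-2\re(B_0v|v)-C\|v\|^2 .
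\]
By G\aa rding's inequality the first term on the right is at least $\mu\delta\|v\|^2-O(h^\infty)$. Since $\mu\to\infty$, we get $\|v\|=O(h^{2\delta\kappa-N})$. Applying $E'$, we find that $u=O(h^{\delta\kappa-N})$ microlocally on a fixed neighbourhood of $\xi_0$ where $\phi>-\delta$. As $\kappa$ is arbitrary, $\xi_0\notin\WF(u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
If $\Lf_\xi(Z,\bar Z)<0$, then $Z$ is microlocally subelliptic at $\xi$, with a gain of half a derivative \cite[Chapter~XXVII]{Ho}. So $F=\WF(u)$ lies in $\Sigma^+$.

Lemma~\ref{lem:carl}, applied to $\phi+C(\phi-\phi(\xi_0))^2$ for all $C>0$, gives $\tilde X_j\phi(\xi_0)=0$ for $j\geq1$. The invariance follows from Bony's theorem.

Let $f$ be real and vanish on $F$. Then $\tilde X_jf$ and $\tilde X_j^2f$ vanish on $F$ for $j\geq1$. By the lemma applied to $\pm f$, so does $\tilde X_0f$. Now take $f=\sigma_Y$. The module of the fields $Y$ annihilated by $F$ contains $\Hf$ and is stable under commutators with all the $X_j$. Hence it contains $\Yf$.
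\end{proof}

Recall that $M$ is \emph{minimal} if the Sussmann leaves of $\Hf$ in every open set are open.

\begin{cor}
If $\Theta=\Zf$ and $M$ is minimal, then $M$ is hypo-elliptic. A locally embeddable $CR$ manifold with $\Theta=\Zf$ has property $(H)$ if and only if it is minimal.
\end{cor}

\begin{proof}
A covector whose lifted orbit stays in $\Sigma$ annihilates all pullbacks of $\Hf$ by compositions of flows of $\Hf$. These span the tangent space of the leaf \cite{Su}, so the covector is zero. The necessity of minimality is known, see \cite{NP15} and \cite[\S2]{NP}.
\end{proof}

\section{Criteria for the \texorpdfstring{$(H)$}{(H)} property}\label{s4}
Let $M$ be a $CR$ manifold again. For a submanifold $S$ of $\Sigma$ we set
\[
D_\xi S=\{\tilde Z_\xi\mid Z\in\Zf\}\cap\C T_\xi S .
\]
If its dimension is constant, $DS$ is a $CR$ structure, and we call $S$ a \emph{$CR$ submanifold} of $\Sigma$. It is a \emph{complex curve} if it has real dimension two and $CR$ dimension one.

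A \emph{formal complex curve} at $p\in M$ is a smooth surface through $p$ having a nonvanishing complex tangent field which lies in $T^{0,1}M$ up to an error flat at $p$. We say that $M$ has \emph{finite type} at $p$ if there is no formal complex curve at $p$, and the iterated commutators of $\Hf$ span $T_pM$. For hypersurfaces this is implied by finite D'Angelo type.

\begin{thm}\label{thm:type}
Assume one of the following:
\begin{enumerate}
\item[$(a)$] $n\leq2$, and $M$ has finite type at the points of $\pi(\Sigma^+)$;
\item[$(b)$] $M$ is real analytic, and $\Sigma^+$ contains no weakly pseudo-concave real analytic $CR$ submanifold of positive $CR$ dimension.
\end{enumerate}
Then $M$ is hypo-elliptic if and only if it is weakly pseudo-concave. If $M$ is locally embeddable, both are equivalent to $(H)$.
\end{thm}

The proof descends to a smallest submanifold containing the singularities, an idea used in the pseudo-convex setting in \cite{DF,Ko,DM}.

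\begin{lem}\label{lem:S}
Let $F$ be nonempty and pseudo-concave. Near a suitable point of $F$ there are a submanifold $S$, with $F\subset S\subset\Sigma$, and independent combinations $V_1,\dots,V_d$ of the $\tilde L_j$, with $d\geq1$, such that for every $\xi\in F$:
\begin{enumerate}
\item[$(i)$] smooth functions on $S$ which vanish on $F$ near $\xi$ are flat at $\xi$;
\item[$(ii)$] the $V_j$ form a basis of $D_\xi S$;
\item[$(iii)$] for no real $\vartheta\in T_\xi^*S$ annihilating $D_\xi S$ is the form $-i\vartheta([V,\bar V])$ definite on the span of the $V_j$.
\end{enumerate}
If $M$ is real analytic, the same holds with $S$, the $V_j$ and the functions in $(i)$ real analytic.
\end{lem}

\begin{proof}
Take $S$ of least dimension among the submanifolds which contain the germ of $F$ at some point of $F$. A function on $S$ vanishing on $F$ has zero differential there, since otherwise its real or imaginary part would define a smaller submanifold. Applying this to derivatives gives $(i)$.

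Let $\rho_l$ be real defining functions of $S$ in $T^*M$. We localize at a point of $F$ where $d=\dim D_\xi S$ is least. Then the matrix $(\tilde L_j\rho_l)$ has constant rank on $F$, and Cramer's rule gives the $V_j$. By $(i)$ the functions $V_j\rho_l|_S$ are flat on $F$. In particular the commutators in $(iii)$ are tangent to $S$ at $\xi$.

Suppose that the form in $(iii)$ is positive definite, or that $d=0$ and $\vartheta=0$. Take a real $\beta$ with $d\beta|_{T_\xi S}=\vartheta$. As $\vartheta$ annihilates $D_\xi S$, there are $\gamma_l\in\C$ such that
\[
g=i\beta+{\sum}_l\gamma_l\rho_l+C{\sum}_l\rho_l^2
\]
satisfies \eqref{eq:crit}. Since $\re g=0$ on $S$, this is a test function. By \eqref{eq:rules}, $\Hess g$ equals $-\frac i2\vartheta([V,\bar V])$ on the vectors of $N_\xi$ whose lifts lie in $D_\xi S$. The last sum contributes $2C\sum|\tilde Z\rho_l|^2$, which is positive on all other vectors. So $\Hess g$ is positive definite for large $C$, a contradiction. The analytic case is identical.
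\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
By Theorem~\ref{thm:iff} it suffices to show that $\Sigma^+$ has no nonempty pseudo-concave subset $F$. Suppose it has one, and apply Lemma~\ref{lem:S}.

$(a)$ If $d=n$, then by $(i)$ the ideal of functions vanishing on $F$ is stable under the $\tilde L_j$ and their conjugates. So the covectors of $F$ annihilate all iterated commutators of $\Hf$, which is excluded.

Otherwise $d=1$. By $(iii)$, $[V_1,\bar V_1]$ lies in the span of $V_1,\bar V_1$ at the points of $F$. By $(i)$ this holds on $S$ to infinite order at these points. The formal Frobenius theorem and Borel's lemma give a surface in $S$, through a point of $F$, to which $V_1$ is tangent to infinite order. Its projection is a formal complex curve, which is excluded too.

$(b)$ Here $(i)$ says that an analytic function on $S$ which vanishes on $F$ is zero. Hence the $V_j$ are tangent to $S$, and $S$ is a $CR$ submanifold of $CR$ dimension $d$. Let $S'$ be the set of points of $S\cap\Sigma^+$ at which no Levi form of $S$ is definite. It contains $F$. By the Tarski--Seidenberg theorem it is locally described by sign conditions on finitely many analytic functions. If its interior were empty, it would lie in the zero set of a nonzero analytic function, contrary to $(i)$. So its interior is a submanifold of the kind excluded in $(b)$.
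\end{proof}

\begin{thm}\label{thm:one}
Assume that $\dim N_\xi\leq1$ for all $\xi\in\Sigma^+$. If $M$ is weakly pseudo-concave and $\Sigma^+$ contains no complex curve, then $M$ is hypo-elliptic. If $M$ is locally embeddable, both conditions are necessary for $(H)$.
\end{thm}

\begin{proof}
Let $u$ be $CR$ modulo $\Ci$, and $\xi_0\in F=\WF(u)$. Near $\xi_0$ the least eigenvalue of $\Lf_\xi$ is simple and non-positive. Let $V$ be the lift of a smooth unit eigenvector, extended as in Corollary~\ref{cor:flow}. The Sussmann leaf $S$ of $\re V,\im V$ through $\xi_0$ lies in $F$.

Let $\xi\in S$, and let $\beta$ be real and satisfy \eqref{eq:crit}. Then $\pm i\beta$ are test functions, so $[V,\bar V]\beta(\xi)=0$ by \eqref{eq:rules}. Hence $[V,\bar V]_\xi=i\im\tilde W_\xi$ for some $W\in\Zf$. This vector is tangent to $S\subset\Sigma$. Applying it to the $\sigma_{\bar L_j}$, we find $W\in N_\xi$. Thus $V,\bar V$ span an involutive distribution on $S$, and $S$ is a complex curve in $\Sigma^+$.

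Conversely, let $M\subset\C^\nu$ be generic and let $\Sigma^+$ contain a complex curve. We may assume that its projection is a piece of the $z_1$-axis. Write its covectors as $\zeta(z_1)\cdot dz$. Then $\zeta_1=0$. The $\zeta_l$ are the symbols $\sigma_{E_l}$ of \S\ref{s2}, which the $\tilde L_j$ annihilate, so they are holomorphic.

Put $\theta=\zeta(z_1)\cdot z$. On $M$, the function $\im\theta$ vanishes to second order along the axis. The Levi form is positive definite modulo the direction of the axis. As in the proof of Theorem~\ref{thm:iff}, adding to $\theta$ a quadratic form in $z_2,\dots,z_\nu$ makes the transversal Hessian of $\im\theta$ positive definite. Then $\im\theta\geq0$ near $0$, and $(\theta+i0)^{-1}$ is a singular $CR$ distribution. Weak pseudo-concavity is necessary by Theorem~\ref{thm:iff}.
\end{proof}

\begin{thm}\label{thm:area}
If $\Sigma^+/\R_+$ has zero two-dimensional Hausdorff measure in the cosphere bundle, then $M$ is hypo-elliptic.
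\end{thm}

\begin{proof}
The covectors with $\Lf_\xi>0$ form an open subset of $\Sigma$, which must be empty. So $M$ is weakly pseudo-concave. Suppose that $u$ is $CR$ modulo $\Ci$ and not smooth. Let $F\subset\R^d$ be the image of $\WF(u)$ in a chart of the cosphere bundle, intersected with a small closed ball centred at one of its points $y_0$. We use an argument of Alexandrov's type.

The lifts $\tilde Z$ descend to the cosphere bundle. Let $\phi|_F$ have a local maximum at a point $y$ interior to the ball. Choose a test function $\phi+i\beta$ with $\beta$ linear and $|d\beta|\leq C|d\phi(y)|$. Theorem~\ref{thm:iff} gives a unit vector $Z$ whose lift $X+iX'$ satisfies
\begin{equation}\label{eq:plane}
\phi''(X,X)+\phi''(X',X')\leq C|d\phi(y)| .
\end{equation}
Here $|X|$ and $|X'|$ are bounded above and away from zero. Multiplying $Z$ by a unimodular number, we can put $X$ in any given hyperplane.

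The function $f(a)=\max_{y\in F}(a\cdot y-|y|^2/2)$ is convex. At almost every $a$ near $y_0$ it is twice differentiable, and $y=\nabla f(a)$ is the point of $F$ nearest to $a$. Put $H=f''(a)\geq0$. For $\delta>0$, $y'\in F$ and small $b$,
\[
(a+b)\cdot y'-\tfrac12|y'|^2\leq f(a)+b\cdot y+\tfrac12\,b\cdot(H+\delta)b .
\]
Choosing $b=(H+\delta)^{-1}(y'-y)$, we see that
\[
\phi(y')=a\cdot y'-\tfrac12|y'|^2+\tfrac12(y'-y)\cdot(H+\delta)^{-1}(y'-y)
\]
has a local maximum on $F$ at $y$, with $d\phi(y)=a-y$. If $H$ had rank at most one, we could take $X\in\ker H$, and \eqref{eq:plane} would fail for small $\delta$. So $f''$ has rank at least two almost everywhere near $y_0$.

Up to a null set, the domain of $\nabla f$ is a countable union of sets on which it is Lipschitz \cite[3.1.8]{Fe}. Hence there are a linear map $\ell:\R^d\to\R^2$ and a set of positive measure on which $\ell\circ\nabla f$ is Lipschitz of rank two. By the coarea formula \cite[3.2.11]{Fe}, $\ell(F)$ has positive area. This contradicts the hypothesis.
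\end{proof}

\section{Examples}\label{s5}
The Levi forms of a hypersurface $\im w=P(z)$ are the multiples of $\partial\bar\partial P$. If $P\geq0$ and $P$ has a zero, then $(w+i0)^{-1}$ is a singular $CR$ distribution.

\begin{exam}
Let $\varrho=|z_1|^2-|z_2|^2$, and take $P=\varrho^2-e^{-1/|z|^2}$ near $0\in\C^2$. The form $\partial\bar\partial(\varrho^2)$ equals $-2\varrho^2$ on $(\bar z_2,\bar z_1)$ and $2|z|^4+2\varrho^2$ on $(z_1,-z_2)$. The function $e^{-1/|z|^2}$ is flat at $0$ and strictly plurisubharmonic for $0<|z|<1$. So the Levi form is indefinite off the real line $z=0$, and $M$ is hypo-elliptic by Theorem~\ref{thm:area}.

No condition on Taylor series at the points of this line can detect this, since $\im w=\varrho^2$ does not have property $(H)$. Nor does \cite[Theorem~3.3]{NP} apply. Indeed, the mean of $\partial\bar\partial(\varrho^2)$ over the unit sphere is the identity. By homogeneity, every continuous semi-positive $\tau$ with $\partial\bar\partial P(\tau)\leq0$ therefore vanishes on $z=0$. So all fields in \eqref{eq:rel} vanish on the line, and there $\Yf$ spans no more than $\Hf$.
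\end{exam}

\begin{exam}
Theorem~\ref{thm:type}$(a)$ fails for $n=3$. Let $M\subset\C^4$ be given by
\[
\im w=\rho^2,\qquad\rho=\im z_3-|z_1|^2-|z_1|^4+|z_2|^2 .
\]
It does not have property $(H)$. On $\ker\partial\rho$ we have $\partial\bar\partial(\rho^2)=2\rho\,\partial\bar\partial\rho$, and $\partial\bar\partial\rho$ is indefinite there. So the Levi form is indefinite where $\rho\neq0$, and has rank one where $\rho=0$. Hence $M$ is weakly pseudo-concave and $\pi(\Sigma^+)=\{\rho=0\}$.

Consider a formal holomorphic curve in $M$ through a point with $z=a$ and $\rho(a)=0$. On it the square $\rho^2$ is harmonic. Its lowest homogeneous term would be a non-negative harmonic polynomial of positive degree, so $\rho=0$ and $w$ is constant. The mixed terms in $\rho=0$ give
\[
|z_1-a_1|^2+|z_1^2-a_1^2|^2=|z_2-a_2|^2 .
\]
Unless $z_1$ is constant, the Hermitian matrix of coefficients has rank two on the left and at most one on the right. Thus $z_1$ is constant, and then so are $z_2$ and $z_3$. Hence $M$ has finite type on $\pi(\Sigma^+)$.
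\end{exam}

\begin{exam}
In \cite{AHNP} a real vector field $X$ is called \emph{enthralled} if, locally and for some $\epsilon>0$,
\[
\|Xu\|_{\epsilon-1}\leq C\Big(\|u\|_0+{\sum}_j\|L_ju\|_0\Big).
\]
Let $\mathfrak A$ be the Lie algebra generated by the fields for which one can take $\epsilon=1$, and $\mathfrak T$ the $\mathfrak A$-module generated by $\Hf$. The fields of $\mathfrak T$ are enthralled \cite[\S1]{AHNP}. The introduction of that paper conjectures that, on a dense open set, there are no others.

Consider the manifold of type $(3,4)$ given by $\im w_l=P_l(z)$, where
\begin{gather*}
P_1=|z_1|^2+|z_2|^2+2\re(z_3^2\bar z_1),\\
P_2=|z_1|^2-|z_2|^2,\qquad P_3+iP_4=z_3\bar z_1 .
\end{gather*}
Put $s_l=\re w_l$ and $L_j=\partial_{\bar z_j}-i\sum_l(\partial_{\bar z_j}P_l)\partial_{s_l}$. If $\xi(\partial_{s_l})=a_l$, then $\Lf_\xi=2\sum a_l\,\partial\bar\partial P_l$. The choice $a_1=1$, $a_2=0$, $a_3-ia_4=-4z_3$ gives, at every point, a semidefinite form with kernel $\C L_3$.

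By \cite[\S2]{AHNP}, the fields with $\epsilon=1$ are real parts of elements of $\Zf$ which are isotropic for all semidefinite Levi forms. Since $[L_3,\bar L_3]=0$, they are exactly the real parts of the multiples of $L_3$. Computing commutators, we find
\[
\mathfrak T=\Yf=\Hf+\langle\partial_{s_1},\partial_{s_3},\partial_{s_4}\rangle ,
\]
which has corank one everywhere.

Off $\mathfrak T^\perp$ we have a microlocal subelliptic estimate, because $\mathfrak T$ is enthralled. On $\mathfrak T^\perp\setminus0$ the Levi form is a nonzero multiple of $\partial\bar\partial P_2$, hence indefinite, and the estimate holds with gain $\frac12$. A microlocal partition of unity shows that $\Zf$ is subelliptic. So every real vector field is enthralled, and the conjecture fails at every point.
\end{exam}

\begin{exam}\label{ex:parity}
For $l=3,4$ let $M_l\subset\C^4$ be given near $0$ by
\[
\im w=x_1^l(1-x_2^2)+|z_3|^2,\qquad x_j=\re z_j .
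\]
Both manifolds are weakly pseudo-concave. In both, $\Sigma^+$ lies over $\{x_1=0\}$, and $N_\xi$ is spanned by the directions $L_1,L_2$ of $z_1,z_2$. Letting $x_1\downarrow0$, one sees that every choice of the $\tau_\xi$ has a multiple of $L_2\otimes\bar L_2$ as a cluster value. The part of $\Sigma^+$ over $\{x_1=z_3=w=0\}$ is a union of complex curves tangent to $\tilde L_2$. So it satisfies the conclusion of Theorem~\ref{thm:main} for both values of $l$.

Now $M_4$ does not have property $(H)$. On the other hand, the slices of $M_3$ with $z_2,z_3$ fixed are tubes over a cubic with an inflection at $x_1=0$. Hence $CR$ functions on $M_3$ extend to both sides \cite{BT}, and $M_3$ has property $(H)$ by \cite{NP15}. Thus, when $\Sigma^+$ contains a pseudo-concave set, $(H)$ can depend on invariants of higher order.
\end{exam}

\end{document}
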